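\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vb}{\mathbf b}
\newcommand{\vd}{\mathbf d}
\newcommand{\vm}{\mathbf m}
\newcommand{\vs}{\mathbf s}
\newcommand{\vt}{\mathbf t}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lin}{\mathscr L}
\newcommand{\nf}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

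\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}

\title[Singular Values of Toeplitz Operators on Siegel Domains]{Singular Values of Toeplitz and Ces\`aro-Type Operators on Homogeneous Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular values of a large class of positive Toeplitz operators on the weighted Bergman spaces of a homogeneous Siegel domain, up to constants in the size and in the index, with no restriction on their rate of decay. For arbitrary positive symbols and arbitrary pairs of weights we characterize membership in every quasi-Banach ideal; this completes and extends the Schatten class theorem of Calzi and Peloso. We also determine, in the same sense, the singular values of all bounded Ces\`aro-type operators, and those of all composition operators on the Hardy space of the disc.
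\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the size of the individual singular values of Toeplitz and Ces\`aro-type operators between weighted Bergman spaces on homogeneous Siegel domains. We start from the classical setting.

On the unit disc $U$, consider the Bergman space $A^2_\alpha(U)$ with weight $(1-\abs z^2)^\alpha$, $\alpha>-1$. A positive measure $\mu$ on $U$ gives rise to a Toeplitz operator through the formula
\[
\langle T_\mu f\,\vert\, g\rangle=\int_U f\overline g\,d\mu .
\]
Put $\sigma=(1-\abs z^2)^{-2-\alpha}\mu$, and let $\widehat\sigma(z)$ be the mass which $\sigma$ gives to the hyperbolic ball of centre $z$ and radius $1$. By a theorem of Luecking~\cite{Lue87}, $T_\mu$ lies in the Schatten class $\Lin^p$, $p\in\,]0,\infty[$, exactly when $\widehat\sigma^p$ is integrable for the hyperbolic area. Cf.~\cite{Zhu,NS,Seh,CP2} and the recent papers~\cite{COT,LLW} for criteria of this kind on other domains, and~\cite{Ore} for symmetrically normed ideals.

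Less is known about the singular values $s_k(T_\mu)$ themselves. El-Fallah and El Ibbaoui~\cite[Theorem A]{EE} proved, for a wide class of weights on planar domains, that these are comparable to a given sequence of regular and at most polynomial decay if and only if the rearranged local masses of $\sigma$ are. They also showed that the local masses do not give the right answer in general. For instance, if $\alpha=0$ and $\mu$ is the area measure on $\{\abs z<1/2\}$, then $\widehat\sigma$ has compact support, whereas $s_k(T_\mu)=4^{-k-1}$ for all $k\geq0$.

Two classical families of operators lead to positive Toeplitz operators. One consists of the Ces\`aro-type operators, defined by $(\Cc_gf)'=fg'$; cf.~\cite{EMO} for their singular values. The other consists of the composition operators $C_\varphi f=f\circ\varphi$ on $H^2(U)$. For these there are general upper and lower bounds, which are sharp for special classes of symbols~\cite{LQR1,QS}, a formula for $\lim_k s_k(C_\varphi)^{1/k}$~\cite{LQR2}, and a criterion for regular, at most polynomial decay~\cite{EE}. We know of no earlier explicit two-sided estimate which holds for every $\varphi$.

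We turn to several variables. Let $E$ be a complex Hilbert space of dimension $n$, $F$ a real Hilbert space of dimension $m>0$, and $\Omega\subseteq F$ an open convex cone containing no line. Let $\Phi\colon E\times E\to F_\C$ be hermitian, with $\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\ne0$. Writing $z=(z_E,z_F)$, we consider the Siegel domain
\[
D\coloneqq\{z\in E\times F_\C\colon \rho(z)\coloneqq\Ima z_F-\Phi(z_E,z_E)\in\Omega\},
\]
of dimension $N\coloneqq n+m$, and we assume that it is homogeneous. Let $\nu$ be its invariant measure and $B(z,R)$ the open balls of its Bergman metric. For $t>0$, the mapping
\[
\tau_tz\coloneqq z+(0,i(t-1)\rho(z))
\]
multiplies the height $\rho(z)$ by $t$; on the upper half-plane, $\tau_t(x+iy)=x+ity$. With a positive Radon measure $\sigma$ on $D$ we associate the lower semi-continuous functions
\begin{equation}\label{eq:sharp}
\widehat\sigma(z)\coloneqq\sigma(B(z,1))\qquad\text{and}\qquad
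\sigma^\sharp(z)\coloneqq\sup_{k=1,2,\dots}e^{1-k}\,\widehat\sigma(\tau_kz).
\end{equation}

Our main result says that the singular values are governed by the maximal function $\sigma^\sharp$. To explain this, index all sequences by $\N=\{0,1,\dots\}$, and define the decreasing rearrangement of a measurable function $u\geq0$ on $D$ by
\[
u^*_k\coloneqq\inf\{\lambda>0\colon\nu(u>\lambda)\leq k\}.
\]
For decreasing sequences $a,b\geq0$, write $a\lesssim b$ if there is an integer $C\geq1$ such that
\[
a_{Ck}\leq Cb_k\qquad\text{for every }k\in\N,
\]
and $a\simeq b$ if $a\lesssim b\lesssim a$. Equivalent sequences belong to the same operator ideals, and $\simeq$ is ordinary comparability as soon as $b_k\leq Cb_{2k+1}$. We prove that a positive Toeplitz operator $T$, whose normalized symbol is $\sigma$, satisfies
\[
\widehat\sigma^*\lesssim s(T)\lesssim(\sigma^\sharp)^*\quad\text{always,}\qquad\text{and}\qquad s(T)\simeq(\sigma^\sharp)^*\quad\text{if $\sigma$ is thick.}
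\]
Thickness is a local non-degeneracy condition which puts no restriction on decay. It holds for all step densities on a lattice and for all plurisubharmonic densities. To our knowledge, this equivalence is new even when $N=1$.

The paper is arranged as follows. Section~\ref{sec:2} deals with the geometry of $D$ and with thick measures. Section~\ref{sec:3} deals with the Bergman spaces, and contains the estimate on which both bounds involving $\sigma^\sharp$ rest (cf.~Proposition~\ref{prop:key}). In Section~\ref{sec:4} we prove the main result, together with a version for two different weights (cf.~Theorem~\ref{teo:main}). We deduce that the Schatten class criterion of Calzi and Peloso~\cite[Theorem 4.8]{CP2} holds without their restriction on the weights, and in every quasi-Banach ideal (cf.~Corollary~\ref{cor:qB}). For equal weights we find all the ideals in which it holds (cf.~Corollary~\ref{cor:all}). Sections~\ref{sec:5} and~\ref{sec:6} give the singular values of Ces\`aro-type operators (cf.~Theorem~\ref{teo:ces}) and of composition operators (cf.~Theorem~\ref{teo:comp}). The facts on singular values and ideals which we use are gathered in Section~\ref{sec:7}.

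\section{Homogeneous Siegel domains of Type II}\label{sec:2}

We keep close to the notation of~\cite[Section 2]{CP2}. In particular, $r$ is the rank of $\Omega$, $\Omega'$ is the dual cone, $\Delta^\vs_\Omega$ and $\Delta^\vs_{\Omega'}$ ($\vs\in\C^r$) are the generalized power functions, and $\vb,\vd,\vm\in\R^r$ are the structure constants defined there. We fix $e_\Omega\in\Omega$ and set
\[
o\coloneqq(0,ie_\Omega),\qquad\rho(z,w)\coloneqq\frac{z_F-\overline{w_F}}{2i}-\Phi(z_E,w_E).
\]
The following facts are standard (cf.~\cite[Chapter 2]{CP1}):
\begin{itemize}
\item $\Delta_\Omega^\vs$ extends to a holomorphic function without zeros on $\Omega+iF$, so that $B^\vs_w(z)\coloneqq\Delta^\vs_\Omega(\rho(z,w))$ is defined and non-zero for $z,w\in D$;
\item the Bergman distance $d$ and the measure $\nu$, whose density is $\Delta_\Omega^{\vb+2\vd}\circ\rho$, are invariant under biholomorphisms, and closed balls are compact;
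\item a group $G$ of affine automorphisms acts transitively on $D$, and for every $\gamma\in G$ there is a linear automorphism $t_\gamma$ of $\Omega$, which multiplies each $\Delta^\vs_\Omega$ by a constant, such that $\rho(\gamma z,\gamma w)=t_\gamma\rho(z,w)$ and $\gamma(z+(0,v))=\gamma z+(0,t_\gamma v)$.
\end{itemize}
In particular, $G$ commutes with the $\tau_t$, and $v_R\coloneqq\nu(B(z,R))$ does not depend on $z$.

The letters $c,C$ denote positive constants, which may change from line to line. They depend only on $D$, on the weights, and on the numerical parameters of the statement at hand. Moving $z$ to $o$ by an element of $G$, one sees that, for $\vs\in\R^r$ and $R>0$, the function $\Delta^\vs_\Omega\circ\rho$ is uniformly comparable on $B(z,R)$ to its value at $z$, and that
\begin{equation}\label{eq:mean}
\abs{f(z)}^2\Delta^\vs_\Omega(\rho(z))\leq C\int_{B(z,R)}\abs f^2(\Delta^\vs_\Omega\circ\rho)\,d\nu\qquad(f\in\Hol(D)).
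\end{equation}

We fix a maximal family $(z_j)$ with mutual distances at least $1/2$, and set $B_j\coloneqq B(z_j,1/2)$. The $B_j$ cover $D$, and for every $R$ the balls $B(z_j,R)$ have bounded overlap. Therefore, for every positive Radon measure $\sigma$,
\begin{equation}\label{eq:lattice}
\sigma(B_j)\leq\widehat\sigma\ \text{ on }B_j,\qquad\text{and}\qquad\widehat\sigma(z)\leq C\max_{d(z,z_j)<2}\sigma(B_j).
\end{equation}

\begin{lem}\label{lem:flow}
The following hold:
\begin{enumerate}
\item $\nu(\tau_tX)=t^{-N}\nu(X)$ for every Borel set $X\subseteq D$ and every $t>0$;
\item there is $R_0\geq1$ such that $d(\tau_tz,\tau_tw)<R_0$ whenever $d(z,w)\leq2$ and $t\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the coordinates $(\zeta,x,h)=(z_E,\Rea z_F,\rho(z))\in E\times F\times\Omega$, in which $\tau_t(\zeta,x,h)=(\zeta,x,th)$. The dilation $\Theta_t(\zeta,x,h)\coloneqq(t^{1/2}\zeta,tx,th)$ is a biholomorphism of $D$, hence preserves $\nu$. So the density of $\nu$, which depends only on $h$, is homogeneous of degree $-n-2m$, and (1) follows. In (2) we may take $z=o$. If $w=(\zeta,x,h)$, applying $\Theta_{1/t}$ gives $d(\tau_to,\tau_tw)=d(o,(t^{-1/2}\zeta,x/t,h))$. The last point stays in a compact subset of $D$ when $d(o,w)\leq2$ and $t\geq1$.
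\end{proof}

We say that $f$ vanishes to order $k$ at $z$ if all its derivatives of order $<k$ vanish there. This amounts to at most $k^N$ linear conditions.

\begin{lem}\label{lem:local}
The following hold, uniformly for $z\in D$ and $f\in\Hol(D)$:
\begin{enumerate}
\item there is $\delta\in\,]0,1[$ such that $\sup_{B(z,\delta)}\abs f\leq e^{-k}\sup_{B(z,1)}\abs f$ whenever $f$ vanishes to order $k$ at $z$;
\item for every $R,\eps>0$ there is $\kappa\geq1$ such that, if $\abs f\leq1$ on $B(z,R+1)$, then $\abs f\geq\sup_{B(z,R)}\abs f^\kappa$ on $B(z,R)$ outside a set of $\nu$-measure $\leq\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $z=o$. Then (1) is the Schwarz lemma on a Euclidean ball centred at $o$. As for (2), put $B=B(o,R)$. By Chebyshev's inequality applied to $\log\abs f$, it suffices to show that
\[
\int_B\abs u\,d\nu\leq C\inf_B\abs u
\]
for all subharmonic $u\leq0$ on the connected set $B(o,R+1)$. If this fails, there are such functions $u_k$ with $\int_B\abs{u_k}\,d\nu=1$ and $\sup_Bu_k\to0$. By the compactness theorem for subharmonic functions and Hartogs' lemma~\cite[Theorem 4.1.9]{Hor}, a subsequence converges in $L^1_{\rm loc}$ to a subharmonic $u\leq0$ with $\max_{\overline B}u=0$. Then $u=0$ by the maximum principle, while $\int_B\abs u\,d\nu=1$.
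\end{proof}

The numbers $R_0$ and $\delta$ are fixed from now on.

\begin{deff}
A positive Radon measure $\sigma$ on $D$ is \emph{thick} if there are $R,\kappa\geq1$ such that
\begin{equation}\label{eq:thick}
\widehat\sigma(z)\sup_{B(z,1)}\abs f^\kappa\leq\kappa\int_{B(z,R)}\abs f^2\,d\sigma
\end{equation}
for every $z\in D$ and every $f\in\Hol(D)$ with $\abs f\leq1$ on $B(z,R)$.
\end{deff}

The condition persists if $R$ or $\kappa$ is increased. It also persists if $\sigma$ is multiplied by a positive function which is uniformly comparable to a constant on each ball of radius $1$, such as $\Delta^\vs_\Omega\circ\rho$.

\begin{prop}\label{prop:thick}
Let $\sigma$ be a positive Radon measure on $D$. Assume that there are $R\geq1$ and $\eps>0$ such that every $z\in D$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $\sigma\geq\eps\,\widehat\sigma(z)\chi_X\cdot\nu$ for some Borel set $X\subseteq B(z,R)$ with $\nu(X)\geq\eps$;
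\item on $B(z,2)$, $\sigma=u\cdot\nu$ for some plurisubharmonic function $u\geq0$.
\end{enumerate}
Then $\sigma$ is thick.
\end{prop}

For example, (1) covers the measures $\sum_ja_j\chi_{B_j}\cdot\nu$, with arbitrary $a_j\geq0$.

\begin{proof}
We prove~\eqref{eq:thick} with radius $R+2$. Take $f\neq0$ with $\abs f\leq1$ on $B(z,R+2)$, and put $\alpha\coloneqq\sup_{B(z,1)}\abs f$. In case (1), Lemma~\ref{lem:local} shows that $\abs f\geq\alpha^\kappa$ on a subset of $X$ of measure at least $\eps/2$, so that $\int_X\abs f^2\,d\sigma\geq\frac12\eps^2\alpha^{2\kappa}\widehat\sigma(z)$.

In case (2), there is a point of $B(z,1)$ at which $u\geq\widehat\sigma(z)/v_1$, and we may assume that it is $o$. Fix $r_0>0$ so that the Euclidean ball $Y$ of centre $o$ and radius $r_0$ lies in $B(o,1)\subseteq B(z,2)$. By Lemma~\ref{lem:local}, we may find a vector $v$ of length $r_0$ and $\zeta_0\in\C$, with $\abs{\zeta_0}<1/4$, such that the function $g(\zeta)\coloneqq f(o+\zeta v)$ on $U$ satisfies $\abs{g(\zeta_0)}\geq\alpha^\kappa$.

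We now use the classical minimum modulus argument. Let $b$ be the Blaschke product formed with the zeros $\zeta_1,\dots,\zeta_q$ of $g$ of modulus $\leq3/4$. Then $\abs g\leq\abs b$, so that $\alpha^\kappa\leq\abs{b(\zeta_0)}\leq(16/19)^q$. Harnack's inequality for $-\log\abs{g/b}$ gives $\abs{g/b}\geq\alpha^C$ for $\abs\zeta\leq1/2$. By Chebyshev's theorem on monic polynomials, $\prod_{i=1}^q\abs*{t-\abs{\zeta_i}}\geq8^{-q}$ for some $t\in[0,1/2]$, whence $\abs b\geq16^{-q}\geq\alpha^C$ on the circle $\abs\zeta=t$. Thus $\abs g\geq\alpha^{C_1}$ on this circle, for a constant $C_1$.

By the maximum principle, there is $x=o+\zeta v$, with $\abs\zeta=t$, such that $u(x)\geq u(o)$. By Cauchy's estimates, $\abs f\geq\alpha^{C_1}/2$ on a Euclidean ball of centre $x$ and radius $c\alpha^{C_1}$ contained in $Y$. The mean value inequality for $u$ on this ball gives
\[
\int_Y\abs f^2\,d\sigma\geq c\,\alpha^{(2N+2)C_1}u(x)\geq c\,\alpha^{(2N+2)C_1}\widehat\sigma(z).\qedhere
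\]
\end{proof}

\section{Function spaces}\label{sec:3}

Here we recall what we need about the Bergman spaces, and prove an estimate which propagates smallness from $\tau_tw$ down to $w$.

\begin{deff}
We call $\vs\in\R^r$ \emph{admissible} if $\vs\in\frac14\vm+(\R_+^*)^r$. We set $\omega_\vs\coloneqq\Delta_\Omega^{\vs-(\vb+\vd)/2}\circ\rho$ and
\[
A_\vs\coloneqq\{f\in\Hol(D)\colon\norm f_\vs\coloneqq\norm{f\omega_\vs}_{L^2(\nu)}<\infty\}.
\]
\end{deff}

This is the space $A^{2,2}_\vs(D)$ of~\cite{CP2}, and it is non-zero exactly when $\vs$ is admissible. Its reproducing kernel is then (cf.~\cite[Sections 2 and 3]{CP2})
\begin{equation}\label{eq:kernel}
K^\vs_w(z)=c_\vs B_w^{\vb+\vd-2\vs}(z)=c'_\vs\int_{\Omega'}e^{-\langle\xi,\rho(z,w)\rangle}\Delta_{\Omega'}^{2\vs-\vb}(\xi)\,d\xi,
\end{equation}
where $c_\vs,c'_\vs>0$ depend continuously on $\vs$. We write $\omega$ and $K$ when $\vs$ is understood. By~\eqref{eq:kernel}, $K_z(z)=c_\vs\omega(z)^{-2}$, and
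\begin{equation}\label{eq:mono}
\omega(z)\geq\omega(w)\qquad\text{if }\rho(z)-\rho(w)\in\Omega.
\end{equation}
The function $\abs{K_w(z)}\omega(z)\omega(w)$ is continuous, $G$-invariant and nowhere zero, so that
\begin{equation}\label{eq:diag}
\abs{K_w(z)}\omega(z)\omega(w)\geq c\qquad\text{if }d(z,w)\leq1.
\end{equation}

We shall change the weight in two ways. First, by~\cite[Lemma 4.9]{CP2}, for any two admissible $\vt$ and $\vs$ there is an isomorphism $\Ic\colon A_\vt\to A_\vs$ (a multiple of a Riemann--Liouville operator) such that
\begin{equation}\label{eq:iso}
\Ic K^\vt_z=B_z^{\vb+\vd-\vt-\vs}\qquad\text{for every }z\in D.
\end{equation}
Secondly, we use the Paley--Wiener representation, in the following form. Identify $E$ with $\C^n$. For $\xi\in\Omega'$, let $Q_\xi$ be the positive matrix such that $\abs{Q_\xi\zeta}^2=\langle\xi,\Phi(\zeta,\zeta)\rangle$, and put $e_\alpha(z,\xi)\coloneqq e^{i\langle\xi,z_F\rangle/2}(Q_\xi z_E)^\alpha/\sqrt{\alpha!}$ for $\alpha\in\N^n$. Then $\sum_\alpha e_\alpha(z,\xi)\overline{e_\alpha(w,\xi)}=e^{-\langle\xi,\rho(z,w)\rangle}$. For $\psi\in\Hc\coloneqq L^2(\Omega';\ell^2(\N^n))$ and $\vs\in\C^r$ with admissible real part, define
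\begin{equation}\label{eq:PW}
\Pc_\vs\psi(z)\coloneqq\int_{\Omega'}\sum_\alpha\psi_\alpha(\xi)e_\alpha(z,\xi)\Delta_{\Omega'}^{\vs-\vb/2}(\xi)\,d\xi.
\end{equation}
This is holomorphic in $(\vs,z)$. For real $\vs$, we have $\sqrt{c'_\vs}\,\Pc_\vs\psi(z)=\langle\psi\,\vert\,k_z\rangle$ for vectors $k_z\in\Hc$ with $\langle k_w\,\vert\,k_z\rangle=K^\vs_w(z)$, by~\eqref{eq:kernel}. Hence $\sqrt{c'_\vs}\,\Pc_\vs$ is a co-isometry of $\Hc$ onto $A_\vs$, being the adjoint of the isometry $K^\vs_z\mapsto k_z$.

\begin{prop}\label{prop:key}
Take an admissible $\vs$ and $R\geq1$. For $f\in A_\vs$ and $w\in D$, put $f_w\coloneqq c_\vs^{-1}\omega(w)^3K_wf$. There are $C>0$ and $\theta\in\,]0,1[$ such that, for every $f\in A_\vs$, some Borel function $\Mc f\colon D\to[0,\infty[$ has the following properties:
\begin{enumerate}
\item $\abs f\omega\leq\Mc f$ and $\norm{\Mc f}_{L^2(\nu)}\leq C\norm f_\vs$;
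\item if $t\geq1$ and $d(z,\tau_tw)<R$, then $\abs{f_w}\leq\min(\Mc f(w),C\abs f\omega)$ on $B(z,R)$;
\item if $t\geq1$ and $d(z,\tau_tw)<R$, then
\[
\abs{f(w)}\omega(w)\leq\Mc f(w)^{1-\theta/t}\sup_{B(z,\delta)}\abs{f_w}^{\theta/t}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\textsc{Step I.} Choose $\eps\in\,]0,1/2]$ so that $\rho(B(o,2R+1))\subseteq\eps e_\Omega+\Omega$, and define
\[
D_w\coloneqq\{x\in D\colon\rho(x)\in\eps\rho(w)+\Omega\},\qquad\Mc f(w)\coloneqq\sup_{D_w}\abs{f_w}.
\]
The function $\Mc f$ is lower semi-continuous, and $\Mc f(w)\geq\abs{f_w(w)}=\abs{f(w)}\omega(w)$. By homogeneity,
\[
B(\tau_tw,2R+1)\subseteq D_{\tau_tw}\subseteq D_w\qquad(t\geq1).
\]
For $x\in D_w$, \eqref{eq:mono} gives $\omega(x)\geq\omega(\tau_\eps w)=c\,\omega(w)$. Since $\abs{K_w(x)}\leq c_\vs/(\omega(w)\omega(x))$, it follows that $\abs{f_w}\leq C\abs f\omega$ on $D_w$, whence (2). Applying~\eqref{eq:mean} to $K_wf$ at $x$, with the weight $\omega^4$, we also get
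\[
\Mc f(w)^2\leq C\omega(w)^2\int_D\abs{K_wf}^2\omega^4\,d\nu<\infty.
\]
Integrate in $w$. As $\int_D\abs{K_w(y)}^2\omega(w)^2\,d\nu(w)=c_\vs\omega(y)^{-2}$, we obtain (1).

\textsc{Step II.} To prove (3), we may assume that $f\ne0$. Take $\gamma\in G$ with $\gamma o=w$, and put
\[
g\coloneqq\frac{f_w\circ\gamma}{\Mc f(w)},\qquad\alpha\coloneqq\sup_{B(\gamma^{-1}z,\delta)}\abs g\in\,]0,1].
\]
Then $\abs g\leq1$ on $D_o$, and we must show that $\abs{g(o)}\leq\alpha^{\theta/t}$. Apply Lemma~\ref{lem:local}~(2) on $B(\tau_to,2R)$, with an exceptional set of measure $\leq v_\delta/2$. This set cannot contain $B(\gamma^{-1}z,\delta)$, so that $\abs g\leq\alpha^{1/\kappa}$ on $B(\tau_to,2R)$.

Fix $r_1\in\,]0,1/2[$ so that $(0,\zeta e_\Omega)\in B(o,1)$ for $\abs{\zeta-i}\leq r_1$. The function $u(\zeta)\coloneqq\log\abs{g(0,\zeta e_\Omega)}$ is subharmonic and $\leq0$ on the half-plane $\Ima\zeta>\eps$. Using the dilation $\Theta_t$, we see that $u\leq\kappa^{-1}\log\alpha$ on the disc $\abs{\zeta-it}\leq r_1t$. Outside this disc, the function
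\[
H(\zeta)\coloneqq\frac1{\log(3/r_1)}\log\abs*{\frac{\zeta+it-2i\eps}{\zeta-it}}
\]
is harmonic on the half-plane. It is $\leq1$ on the boundary of the disc, and vanishes on the line $\Ima\zeta=\eps$ and at infinity. Hence $u\leq\kappa^{-1}H\log\alpha$ there. If $i$ lies outside the disc, then
\[
H(i)\log(3/r_1)\geq\log\frac t{t-1}\geq\frac1t.
\]
Thus, whether or not $i$ lies in the disc, $u(i)\leq(\theta/t)\log\alpha$, where $\theta\coloneqq1/(\kappa\log(3/r_1))$.
\end{proof}

\section{Toeplitz Operators}\label{sec:4}

We first state the estimates for the singular values (cf.~Theorem~\ref{teo:main}) and their consequences for operator ideals (cf.~Corollaries~\ref{cor:qB} and~\ref{cor:all}), and then give the proofs. The terminology on ideals is explained in Section~\ref{sec:7}.

\begin{deff}
For a complex Radon measure $\mu$ on $D$ and $\vs'\in\R^r$, we set, as in~\cite{CP2},
\[
T_{\mu,\vs'}f(z)\coloneqq\int_Df\,\overline{B^{\vs'}_z}\,d\mu,
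\]
provided that the integral converges absolutely for every $z\in D$.
\end{deff}

\begin{deff}
For a decreasing sequence $a\geq0$ and $\lambda>0$, we set
\[
\nf(a;\lambda)\coloneqq\card\{k\colon a_k>\lambda\},\qquad(\Gc a)_k\coloneqq(a_0a_1\cdots a_k)^{1/(k+1)}.
\]
If $a_k\to0$, then $\Ec a$ denotes the decreasing rearrangement of $(e^{-l}a_k)_{k,l\in\N}$. For a bounded operator $T$, we write $\nf(T;\lambda)$ for $\nf(s(T);\lambda)$.
\end{deff}

\begin{teo}\label{teo:main}
Take $\vs,\vs',\vs''\in\R^r$ such that $\vs$, $\vs''$, and $\vt\coloneqq\vb+\vd-\vs'-\vs''$ are admissible. Let $\mu$ be a complex Radon measure on $D$, and put
\[
\sigma\coloneqq(\Delta_\Omega^{\vb+\vd-\vs-\vs''}\circ\rho)\cdot\abs\mu.
\]
If $\widehat\sigma$ is bounded, then $T_{\mu,\vs'}$ induces a bounded operator $T\colon A_\vs\to A_\vt$, and the following hold:
\begin{enumerate}
\item $s(T)\lesssim(\sigma^\sharp)^*$;
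\item if $\mu$ is positive and $\vs=\vs''$, then $\widehat\sigma^*\lesssim s(T)$; if $\mu$ is also thick, then
\[
s(T)\simeq(\sigma^\sharp)^*;
\]
\item if $\mu$ is positive and $\vs,\vs''$ are arbitrary, then $\Gc\widehat\sigma^*\lesssim\Gc s(T)$; if $\mu$ is also thick, then $\Gc s(T)\simeq\Gc(\sigma^\sharp)^*$.
\end{enumerate}
The constants depend only on $D,\vs,\vs',\vs''$ and, where thickness is assumed, on the constants in~\eqref{eq:thick}.
\end{teo}

The closest earlier result is~\cite[Theorem A]{EE}, which treats planar domains, a single (but more general) weight, and sequences $1/h(k)$ with $h$ increasing and $h(x)/x^A$ decreasing for some $A>0$.

In the next two statements, $\vs,\vs',\vs'',\vt$, and $\sigma$ are as in Theorem~\ref{teo:main}, but $\widehat\sigma$ is not assumed to be bounded.

\begin{cor}\label{cor:qB}
Let $\Jc$ be a quasi-Banach ideal, and assume that $\mu$ is positive. Then the following conditions are equivalent:
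\begin{enumerate}
\item $T_{\mu,\vs'}$ induces an operator $A_\vs\to A_\vt$ which belongs to $\Jc$;
\item $\widehat\sigma^*\in\Jc$.
\end{enumerate}
In particular, for every $p\in\,]0,\infty[$, $T_{\mu,\vs'}\in\Lin^p(A_\vs;A_\vt)$ if and only if $\widehat\sigma\in L^p(\nu)$. The implication {\em(2)}$\implies${\em(1)} also holds for complex $\mu$.
\end{cor}

This extends~\cite[Theorem 4.8]{CP2}, where $\Jc=\Lin^p$ and where, for $p<1$, the implication (1)$\implies$(2) is obtained only when $\vs=\vs''$. It applies, for instance, to all the Schatten--Lorentz classes.

\begin{cor}\label{cor:all}
Assume that $\vs=\vs''$, and let $\Jc$ be any ideal. Then conditions {\em(1)} and {\em(2)} of Corollary~\ref{cor:qB} are equivalent for every positive $\mu$ if and only if $\Ec a\in\Jc$ for every $a\in\Jc$.
\end{cor}

Families of the form $(e^{-\gamma l}a_k)$ already occur in the upper trace estimates of~\cite[Section 4]{EE}.

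The proofs rest on four lemmas. In the first three, $\vs$ is admissible and $\sigma$ is any positive Radon measure for which $\widehat\sigma$ is bounded. By~\eqref{eq:mean},
\begin{equation}\label{eq:cell}
\int_{B_j}\abs{f\omega}^2\,d\sigma\leq C\sigma(B_j)\int_{B(z_j,1)}\abs{f\omega}^2\,d\nu.
\end{equation}
Hence the mapping $J_{\sigma,\vs}\colon A_\vs\ni f\mapsto f\omega_\vs\in L^2(\sigma)$ is bounded, and the positive operator $S_\sigma=S_{\sigma,\vs}\coloneqq J_{\sigma,\vs}^*J_{\sigma,\vs}$ has norm $\leq C\sup\widehat\sigma$.

\begin{lem}\label{lem:upper}
For every $\lambda>0$, $\nf(S_\sigma;C\lambda)\leq C\nu(\sigma^\sharp>\lambda)$.
\end{lem}

Prescribing zeros is a familiar way to bound singular values from above (cf.~\cite{LQR1,QS}). Here the zeros are selected by a covering argument of Vitali type.

\begin{proof}
We may assume that $\Lambda\coloneqq\{\sigma^\sharp>\lambda\}$ has finite measure. Put $I\coloneqq\{j\colon\sigma(B_j)>\lambda\}$ and, for $j\in I$, define the integer $k_j\geq1$ and the set $X_j$ by
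\[
e^{k_j-1}\lambda<\sigma(B_j)\leq e^{k_j}\lambda,\qquad X_j\coloneqq\tau_{1/k_j}B_j.
\]
By~\eqref{eq:lattice}, both $B_j$ and $X_j$ are contained in $\Lambda$; in particular, $I$ is finite. Run through $I$ in order of decreasing $k_j$, and keep an index $j$ when $X_j$ is disjoint from the sets kept before. Let $I'$ be the set of the indices kept. Since $\nu(X_j)=k_j^Nv_{1/2}$ by Lemma~\ref{lem:flow},
\begin{equation}\label{eq:vitali1}
\sum_{j\in I'}k_j^N\leq C\nu(\Lambda).
\end{equation}
For every $i\in I$, the set $X_i$ meets some $X_j$ with $j\in I'$ and $k_j\geq k_i$. This means that
\begin{equation}\label{eq:vitali2}
\tau_tx\in B_j\quad\text{for some }x\in B_i,\qquad\text{where }t\coloneqq k_j/k_i\geq1.
\end{equation}

Apply Proposition~\ref{prop:key} with $R\coloneqq R_0+1$, and fix an integer $M\geq1/\theta$. Let $W$ be the space of the $f\in A_\vs$ which vanish to order $Mk_j$ at $z_j$ for every $j\in I'$. By~\eqref{eq:vitali1}, $W$ has codimension $\leq C\nu(\Lambda)$.

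Take $f\in W$, $i\in I$, and $w\in B(z_i,1)$, and let $j,t$ be as in~\eqref{eq:vitali2}. By Lemma~\ref{lem:flow}, $d(z_j,\tau_tw)<R$. The function $f_w$ vanishes to order $Mk_j$ at $z_j$, and is bounded by $\Mc f(w)$ on $B(z_j,1)$. So $\abs{f_w}\leq e^{-Mk_j}\Mc f(w)$ on $B(z_j,\delta)$ by Lemma~\ref{lem:local}, and Proposition~\ref{prop:key}~(3) gives
\[
\abs{f(w)}\omega(w)\leq e^{-M\theta k_j/t}\Mc f(w)\leq e^{-k_i}\Mc f(w).
\]
By~\eqref{eq:cell}, it follows that
\[
\int_{B_i}\abs{f\omega}^2\,d\sigma\leq C\lambda\int_{B(z_i,1)}(\Mc f)^2\,d\nu.
\]
The same holds for $i\notin I$, since then $\sigma(B_i)\leq\lambda$. Summing over $i$, we find $\langle S_\sigma f\,\vert\,f\rangle\leq C\lambda\norm f_\vs^2$ for every $f\in W$.
\end{proof}

\begin{lem}\label{lem:lower}
For every $\lambda>0$, $\nu(\widehat\sigma>C\lambda)\leq C\nf(S_\sigma;\lambda)$.
\end{lem}

We count eigenvalues by comparing two traces, an idea which goes back to Landau~\cite{Lan}.

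\begin{proof}
Let $I$ be a finite set of indices such that $\sigma(B_j)>\lambda$ for $j\in I$. Put
\[
\sigma'\coloneqq\sum_{j\in I}\sigma(B_j)^{-1}\chi_{B_j}\cdot\sigma,\qquad S\coloneqq S_{\sigma'}.
\]
By bounded overlap, $\widehat{\sigma'}\leq C$ and $\lambda\sigma'\leq C\sigma$, so that $\norm S\leq C$ and $\lambda S\leq CS_\sigma$. Moreover, $\tr S=\int_DK_z(z)\omega(z)^2\,d\sigma'(z)=c_\vs\card I$, while~\eqref{eq:diag} gives
\[
\tr S^2=\iint\abs{K_w(z)}^2\omega(z)^2\omega(w)^2\,d\sigma'(z)\,d\sigma'(w)\geq c\card I.
\]
Now $\tr S^2\leq\eps\tr S+\norm S^2\nf(S;\eps)$ for every $\eps>0$. Taking for $\eps$ a small constant, we get
\[
\card I\leq C\nf(S;\eps)\leq C\nf(S_\sigma;c\lambda).
\]
Finally, $\nu(\widehat\sigma>C\lambda)\leq v_2\card\{j\colon\sigma(B_j)>\lambda\}$ by~\eqref{eq:lattice}, and it only remains to rescale $\lambda$.
\end{proof}

\begin{lem}\label{lem:thick}
If $\sigma$ is thick, then $\nu(\sigma^\sharp>C\lambda)\leq C\nf(S_\sigma;\lambda)$ for every $\lambda>0$.
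\end{lem}

The device of discarding the points where $f$ is small compared with a majorant comes from the theory of dominating sets (cf.~\cite{Lue81}).

\begin{proof}
Let~\eqref{eq:thick} hold with $\kappa$ and $R\geq R_0$, and apply Proposition~\ref{prop:key} with this $R$. Take $\eta\in\,]0,1[$, to be fixed below, and an integer $L\geq2\kappa\theta^{-1}\log(1/\eta)$. For $k\geq1$, put
\begin{equation}\label{eq:V}
Z_k\coloneqq\{\widehat\sigma>e^{k-1}\lambda\},\qquad t_k\coloneqq\max(1,k/L),\qquad V\coloneqq\bigcup_{k\geq1}\tau_{1/t_k}Z_k.
\end{equation}
Since $k=t_k\min(k,L)$, the set $\{\sigma^\sharp>\lambda\}=\bigcup_k\tau_{1/k}Z_k$ is contained in $\bigcup_{l=1}^L\tau_{1/l}V$. Therefore
\begin{equation}\label{eq:V2}
\nu(\sigma^\sharp>\lambda)\leq L^{N+1}\nu(V).
\end{equation}
Let $V'$ be the set of the points at distance $<1$ from $V$, and put $\sigma'\coloneqq\chi_{V'}\cdot\nu$. Since $\widehat{\sigma'}=v_1$ on $V$, Lemma~\ref{lem:lower} provides $\eps_0>0$, depending only on $D$ and $\vs$, such that
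\begin{equation}\label{eq:V3}
\nu(V)\leq C\nf(S_{\sigma'};2\eps_0).
\end{equation}

We now compare $S_{\sigma'}$ with $S_\sigma$. Take $f\in A_\vs$ and $w\in V'$. By Lemma~\ref{lem:flow}, there are $k\geq1$ and $z\in Z_k$ with $d(z,\tau_{t_k}w)<R$. Suppose that $\abs{f(w)}\omega(w)>\eta\Mc f(w)$. By Proposition~\ref{prop:key}, the function $g\coloneqq f_w/\Mc f(w)$ then satisfies $\abs g\leq1$ on $B(z,R)$ and $\sup_{B(z,1)}\abs g\geq\eta^{t_k/\theta}$. Applying~\eqref{eq:thick} to $g$, we get
\[
e^{k-1}\lambda\,\eta^{\kappa t_k/\theta}\Mc f(w)^2\leq\kappa\int_{B(z,R)}\abs{f_w}^2\,d\sigma\leq C\int_{B(\tau_{t_k}w,2R)}\abs{f\omega}^2\,d\sigma.
\]
Consequently, for every $w\in V'$,
\[
\abs{f(w)\omega(w)}^2\leq\eta^2\Mc f(w)^2+\frac C\lambda\sum_{k\geq1}e^{-k}\eta^{-\kappa t_k/\theta}\int_{B(\tau_{t_k}w,2R)}\abs{f\omega}^2\,d\sigma.
\]
By Fubini's theorem and Lemma~\ref{lem:flow}, the last integral, as a function of $w\in D$, has $\nu$-integral $t_k^Nv_{2R}\langle S_\sigma f\,\vert\,f\rangle$. By the choice of $L$, we have $\eta^{-\kappa t_k/\theta}\leq\eta^{-\kappa/\theta}e^{k/2}$, so that the series $\sum_ke^{-k}\eta^{-\kappa t_k/\theta}t_k^N$ converges. Integrating over $V'$, we thus obtain
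\[
S_{\sigma'}\leq C_1\eta^2\,\mathrm{Id}+C_\eta\lambda^{-1}S_\sigma,
\]
where $C_1$ does not depend on $\eta$. Fix $\eta$ so that $C_1\eta^2\leq\eps_0$. Then $\nf(S_{\sigma'};2\eps_0)\leq\nf(S_\sigma;\eps_0\lambda/C_\eta)$, and the assertion follows from~\eqref{eq:V2} and~\eqref{eq:V3}.
\end{proof}

\begin{lem}\label{lem:weights}
Under the assumptions of Theorem~\ref{teo:main}, the formula $\langle T_0f\,\vert\,g\rangle=\int_Df\overline g\,d\mu$ defines a bounded operator $T_0\colon A_\vs\to A_{\vs''}$. If $\mu$ is positive and $\vs_0\coloneqq(\vs+\vs'')/2$, then
\[
\Gc s(S_{\sigma,\vs_0})\leq C\,\Gc s(T_0).
\]
\end{lem}

This is a variant of Weyl's product inequality. Applying the three lines theorem to exterior powers is a known technique in matrix analysis (cf., e.g.,~\cite{SBT} for interpolation proofs of related inequalities).

\begin{proof}
Write $\mu=h\cdot\abs\mu$ with $\abs h=1$. Since $\abs\mu=\omega_\vs\omega_{\vs''}\cdot\sigma$,
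\begin{equation}\label{eq:factor}
T_0=J_{\sigma,\vs''}^*\,h\,J_{\sigma,\vs}
\end{equation}
is bounded. Assume now that $\mu\geq0$, and put $\vs(\zeta)\coloneqq\vs_0+\zeta(\vs-\vs'')/2$. Fix $a>1$ so that $\vs(x)$ is admissible for $x\in[-a,a]$. For $\abs{\Rea\zeta}\leq a$, define an operator $X_\zeta$ on $\Hc$ by
\[
\langle X_\zeta\psi\,\vert\,\psi'\rangle\coloneqq\int_D\Pc_{\vs(\zeta)}\psi\;\overline{\Pc_{\vs(-\overline\zeta)}\psi'}\,d\mu.
\]
By~\eqref{eq:PW}, $\Pc_{\vs(x+iy)}=\Pc_{\vs(x)}V_y$, where $V_y$ is the unitary operator of multiplication by $\Delta_{\Omega'}^{iy(\vs-\vs'')/2}$. Since $\omega_{\vs(x)}\omega_{\vs(-x)}=\omega_\vs\omega_{\vs''}$, the integrand has norm $\leq C(\sup\widehat\sigma)\norm\psi\norm{\psi'}$ in $L^1(\mu)$, uniformly in $\zeta$. The integrals over compact subsets of $D$ are holomorphic in $\zeta$. By Vitali's theorem, $\langle X_\zeta\psi\,\vert\,\psi'\rangle$ is therefore bounded and holomorphic for $\abs{\Rea\zeta}<a$. In addition,
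\[
X_{x+iy}=V_y^*X_xV_y,\qquad X_0=\Pc_{\vs_0}^*S_{\sigma,\vs_0}\Pc_{\vs_0},\qquad X_1=\Pc_{\vs''}^*T_0\Pc_\vs,\qquad X_{-1}=X_1^*,
\]
where the last identity holds because $\mu$ is real. Hence $s(X_\zeta)=s(X_1)$ on both lines $\Rea\zeta=\pm1$.

Let $(\psi_i)_{i=0}^k$ and $(\psi'_i)_{i=0}^k$ be orthonormal families in $\Hc$. By~\eqref{eq:det} and the three lines theorem, applied to $\zeta\mapsto\det(\langle X_\zeta\psi_i\,\vert\,\psi'_j\rangle)$,
\[
\abs{\det(\langle X_0\psi_i\,\vert\,\psi'_j\rangle)}\leq s_0(X_1)\cdots s_k(X_1).
\]
Taking the supremum, we get $\Gc s(X_0)\leq\Gc s(X_1)$. Since $\Pc_\vs,\Pc_{\vs''},\Pc_{\vs_0}$ are multiples of co-isometries, $s(X_0)$ and $s(X_1)$ are constant multiples of $s(S_{\sigma,\vs_0})$ and $s(T_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By~\eqref{eq:iso}, there is an isomorphism $\Ic\colon A_\vt\to A_{\vs''}$ such that $\Ic K^\vt_z=B^{\vs'}_z$. In particular, $B^{\vs'}_z\in A_{\vs''}$, so that $T_{\mu,\vs'}f$ is defined for every $f\in A_\vs$, and
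\[
T_{\mu,\vs'}f(z)=\langle T_0f\,\vert\,\Ic K^\vt_z\rangle=(\Ic^*T_0f)(z).
\]
Thus $T=\Ic^*T_0$ is bounded, and we may replace $T$ with $T_0$. By Proposition~\ref{prop:order}, Lemmas~\ref{lem:upper}--\ref{lem:thick} say that, for each admissible weight,
\begin{equation}\label{eq:S}
\widehat\sigma^*\lesssim s(S_\sigma)\lesssim(\sigma^\sharp)^*,\qquad\text{and}\qquad s(S_\sigma)\simeq(\sigma^\sharp)^*\ \text{ if $\sigma$ is thick.}
\end{equation}
By~\eqref{eq:factor}, $s_{2k}(T_0)^2\leq s_k(S_{\sigma,\vs})s_k(S_{\sigma,\vs''})$, whence (1). Next, a positive $\mu$ is thick exactly when $\sigma$ is. If $\mu\geq0$ and $\vs=\vs''$, then $T_0=S_{\sigma,\vs}$, whence (2). Finally, $\Gc$ preserves the relation $\lesssim$, so that (3) follows from (1), Lemma~\ref{lem:weights}, and~\eqref{eq:S} for the weight $\vs_0$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:qB} and~\ref{cor:all}]
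\textsc{Step I.} If $\mu$ is positive and $T_{\mu,\vs'}$ maps $A_\vs$ continuously into $A_\vt$, then $\widehat\sigma$ is bounded, by~\cite[Proposition 4.4 (ii)]{CP2}. The same is true if $\widehat\sigma^*\in\Jc$, since $\widehat\sigma^*_0=\sup\widehat\sigma$. So Theorem~\ref{teo:main} applies under either condition. By~\eqref{eq:sharp} and Lemma~\ref{lem:flow},
\begin{equation}\label{eq:distr}
\sup_{l\in\N}\,(l+1)^N\nu(\widehat\sigma>e^l\lambda)\leq\nu(\sigma^\sharp>\lambda)\leq\sum_{l\in\N}(l+1)^N\nu(\widehat\sigma>e^l\lambda).
\end{equation}
On the other hand, $\nf(\Ec a;\lambda)=\sum_l\nf(a;e^l\lambda)$, so that $\nf(\Ec^{N+1}a;\lambda)=\sum_l\binom{l+N}N\nf(a;e^l\lambda)$. Hence, if $\widehat\sigma^*_k\to0$,
\[
s(T)\lesssim(\sigma^\sharp)^*\lesssim\Ec^{N+1}\widehat\sigma^*.
\]
Thus (2) implies (1), also for complex $\mu$, in every ideal which is stable under $\Ec$.

\textsc{Step II.} Let $\mu$ be positive. If $\vs=\vs''$, then (1) implies (2) in every ideal, by Theorem~\ref{teo:main}~(2). For arbitrary weights, $\widehat\sigma^*\leq\Gc\widehat\sigma^*\lesssim\Gc s(T)$, so that (1) implies (2) in every ideal which is stable under $\Gc$. Quasi-Banach ideals are stable under $\Ec$ and $\Gc$, by Proposition~\ref{prop:stable}. Moreover, $\widehat\sigma^*\in\ell^p$ if and only if $\widehat\sigma\in L^p(\nu)$, because the latter condition forces $\widehat\sigma$ to be bounded, by~\eqref{eq:lattice}. This proves Corollary~\ref{cor:qB}, and the `if' part of Corollary~\ref{cor:all}.

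\textsc{Step III.} Assume that $\vs=\vs''$ and that (2) implies (1) for every positive $\mu$, and take $a\in\Jc$. Put $w_k\coloneqq o+(0,kx_0)$, where $x_0\in F$ is so large that the balls $B(w_k,2)$ have pairwise disjoint images under $z\mapsto(z_E,\Rea z_F)$. Choose $\mu\geq0$ so that
\[
\sigma=v_{1/2}^{-1}\sum_ka_k\chi_{B(w_k,1/2)}\cdot\nu.
\]
Then $\widehat\sigma\leq\sum_ka_k\chi_{B(w_k,2)}$, so that $\widehat\sigma^*\lesssim a$ and $\sigma$ is thick by Proposition~\ref{prop:thick}. Hence $(\sigma^\sharp)^*\simeq s(T)\in\Jc$. Put $l_k\coloneqq\card\{l\in\N\colon e^{-l}a_k>\lambda\}$. Since $\widehat\sigma=a_k$ on $B(w_k,1/2)$, we have $\sigma^\sharp>\lambda$ on the pairwise disjoint sets $\tau_{1/l_k}B(w_k,1/2)$, $l_k\geq1$. Therefore
\[
\nu(\sigma^\sharp>\lambda)\geq v_{1/2}\sum_kl_k=v_{1/2}\,\nf(\Ec a;\lambda),
\]
so that $\Ec a\lesssim(\sigma^\sharp)^*$ and $\Ec a\in\Jc$.
\end{proof}

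\begin{oss}
Let $\mu$ be thick and $\vs=\vs''$. If $\widehat\sigma^*\simeq(e^{-k^\alpha})$ for some $\alpha>0$, then~\eqref{eq:distr} shows that $\nu(\sigma^\sharp>e^{-x})$ is comparable to $x^{N+1/\alpha}$ for large $x$. Hence
\[
s(T)\simeq\big(\exp(-k^{\alpha/(1+N\alpha)})\big).
\]
\end{oss}

\begin{oss}
Thickness cannot be dropped from the equivalences in Theorem~\ref{teo:main}: a point mass gives an operator of rank one, while $(\sigma^\sharp)^*_k>0$ for all $k$. For measures which are not thick we obtain only the two bounds stated. We do not know whether the geometric means can be removed from (3).
\end{oss}

\section{Ces\`aro-type Operators}\label{sec:5}

For Ces\`aro-type operators the maximal function turns out to be unnecessary, and the singular values can be read directly from the symbol. We use the definitions of~\cite[Section 5]{CP2}, which build on~\cite{NS}.

\begin{deff}
Take $\vs_2\in\R^r$, and take $\vs'$ such that the Riemann--Liouville operator $\square f\coloneqq f*I_\Omega^{-\vs'}$ is a differential operator. Let $\breve A^{2,2}_{\vs_2,\vs'}$ be the space of the $f\in\Hol(D)$ with $\square f\in A_{\vs_2+\vs'}$, taken modulo $\ker\square$ and normed by $\norm{\square f}_{\vs_2+\vs'}$. For $g\in\Hol(D)$, the operator $\Cc_{g,\vs'}$ is determined by $\square\,\Cc_{g,\vs'}f=f\,\square g$.
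\end{deff}

Given an admissible $\vs_1$, put
\[
\Gamma_g\coloneqq\abs{\square g}\,(\Delta_\Omega^{\vs_2+\vs'-\vs_1}\circ\rho).
\]
By~\cite[Propositions 5.2 and 5.3]{CP2}, $\Cc_{g,\vs'}\colon A_{\vs_1}\to\breve A^{2,2}_{\vs_2,\vs'}$ is bounded exactly when $\Gamma_g$ is bounded.

\begin{teo}\label{teo:ces}
If $\Gamma_g$ is bounded, then $s(\Cc_{g,\vs'})\simeq\Gamma_g^*$, with constants independent of $g$. In particular, for every ideal $\Jc$, $\Cc_{g,\vs'}\in\Jc$ if and only if $\Gamma_g^*\in\Jc$.
\end{teo}

This extends~\cite[Theorem 5.6]{CP2}, which is the case $\Jc=\Lin^p$. On the disc, rearrangement estimates were obtained in~\cite{EMO} and, for the related Hankel operators, in~\cite{BEMN}.

\begin{proof}
Put $\sigma\coloneqq\Gamma_g^2\cdot\nu$, so that $\Cc_{g,\vs'}^*\Cc_{g,\vs'}=S_{\sigma,\vs_1}$. By~\eqref{eq:mean}, $\Gamma_g^2\leq C\widehat\sigma$, and Lemma~\ref{lem:lower} gives $\Gamma_g^*\lesssim s(\Cc_{g,\vs'})$.

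Conversely, assume that $X\coloneqq\{\Gamma_g>\lambda\}$ has finite measure. Take $\eps>0$ and an integer $M\geq1$, and put $I\coloneqq\{j\colon\nu(X\cap B_j)>\eps\}$. The space $W$ of the $f\in A_{\vs_1}$ which vanish to order $M$ at every $z_j$, $j\in I$, has codimension $\leq CM^N\nu(X)/\eps$. Take $f\in W$, and put
\[
h\coloneqq\abs f\omega_{\vs_1}\Gamma_g=\abs{f\,\square g}\,\omega_{\vs_2+\vs'}\in L^2(\nu).
\]
If $j\in I$, the two parts of Lemma~\ref{lem:local} give $\sup_{B(z_j,1)}\abs{f\,\square g}\leq e^{-cM}\sup_{B(z_j,2)}\abs{f\,\square g}$. If $j\notin I$, then $\nu(X\cap B_j)\leq\eps$. In both cases, \eqref{eq:mean} yields
\[
\int_{X\cap B_j}h^2\,d\nu\leq C(e^{-cM}+\eps)\int_{B(z_j,3)}h^2\,d\nu.
\]
Summing over $j$, we may fix $M$ and $\eps$, independently of $f$, $g$, and $\lambda$, so that $\int_Xh^2\,d\nu\leq\frac12\int_Dh^2\,d\nu$. Then
\[
\norm{\Cc_{g,\vs'}f}^2=\int_Dh^2\,d\nu\leq2\int_{D\setminus X}h^2\,d\nu\leq2\lambda^2\norm f_{\vs_1}^2.
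\]
Hence $\nf(\Cc_{g,\vs'};2\lambda)\leq C\nu(\Gamma_g>\lambda)$.
\end{proof}

\section{Composition Operators}\label{sec:6}

We now apply the case $N=1$ to composition operators on $H^2(U)$. Let $\varphi\colon U\to U$ be holomorphic and non-constant. Since automorphisms of $U$ induce invertible operators, there is no loss in assuming that $\varphi(0)=0$. Define the Nevanlinna counting function and an invariant kernel by
\[
N_\varphi(z)\coloneqq\sum_{\varphi(x)=z}\log\frac1{\abs x}\quad(z\neq0),\qquad\beta(z,w)\coloneqq\frac{\abs{1-z\overline w}^2}{(1-\abs z^2)(1-\abs w^2)},
\]
where preimages are counted with multiplicity.

\begin{teo}\label{teo:comp}
Let $\varphi$ be as above, and put
\[
\Psi_\varphi(w)\coloneqq\sup_{z\in U\setminus\{0\}}\frac{N_\varphi(z)}{\log(1/\abs z)}\,e^{-\beta(z,w)}.
\]
Then $s(C_\varphi)^2\simeq\Psi_\varphi^*$, where the rearrangement refers to the hyperbolic area and the constants may depend on $\varphi$.
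\end{teo}

This should be compared with~\cite[Section 6]{EE}, where regular and at most polynomial decay is characterized by the averages of the counting function.

\begin{proof}
Put $u(z)\coloneqq N_\varphi(z)/\log(1/\abs z)$. We use three facts from~\cite{Sha}: $u\leq1$; $N_\varphi$ satisfies the mean value inequality on discs which do not contain $0$; and $\norm{f\circ\varphi}_{H^2}^2=\frac2\pi\int_U\abs{f'}^2N_\varphi\,dx\,dy$ if $f(0)=0$. In addition, by Jensen's formula and Rudin's version of Frostman's theorem~\cite{Rud}, for almost every $z$,
\[
N_\varphi(z)=\frac1{2\pi}\int_0^{2\pi}\log\abs{\varphi(e^{it})-z}\,dt-\log\abs z,
\]
and the right-hand side is subharmonic and $\geq0$ on $U\setminus\{0\}$.

\textsc{Step I.} Identify $U$ with the upper half-plane $D$ by a Cayley transform, so that $\nu$ is a multiple of the hyperbolic area. Multiplication by the power $3/2$ of the derivative of this transform identifies $A^2_1(U)$ with $A_\vs$, $\vs=1$, and $\abs f(1-\abs z^2)^{3/2}$ with a multiple of $\abs f\omega_\vs$. Now, $C_\varphi$ is the direct sum of the identity on the constants and of a non-zero operator on $zH^2$, and differentiation is an isomorphism of $zH^2$ onto $A^2_1(U)$. Therefore
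\[
s(C_\varphi)^2\simeq s(S_\sigma),\qquad\text{where }\sigma\coloneqq\frac{N_\varphi(z)}{1-\abs z^2}\cdot\nu.
\]
The measure $N_\varphi\cdot\nu$ satisfies condition (2) of Proposition~\ref{prop:thick} for $z\notin B(0,2)$. It satisfies condition (1) uniformly for $z\in B(0,2)$, since $N_\varphi$ is locally integrable and is positive near $0$. Hence $\sigma$ is thick. Furthermore,
\begin{equation}\label{eq:u}
c\,u(z)\leq\widehat\sigma(z)\leq C\sup_{B(z,1)}u.
\end{equation}
Indeed, the first inequality follows from the mean value inequality for $z\notin B(0,1/2)$, and from $u\leq1$ and $\sigma(B(0,1/2))>0$ otherwise. The second one holds because $\log(1/\abs z)/(1-\abs z^2)$ has uniformly bounded $\nu$-integrals over the balls of radius $1$. By~\eqref{eq:S}, $s(C_\varphi)^2\simeq(\sigma^\sharp)^*$.

\textsc{Step II.} It remains to compare $\sigma^\sharp$ with $\Psi_\varphi$. Since $\beta$ is the square of the hyperbolic cosine of a multiple of $d$, we have $\beta(x,z)\leq4\beta(x,y)\beta(y,z)$. Direct computation shows that, for $t\geq1$,
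\[
\beta(w,\tau_tw)=\frac{(1+t)^2}{4t}\leq t,\qquad\nu(\beta(\,\cdot\,,z)\leq t)\leq Ct.
\]

Keep the notation of the proof of Lemma~\ref{lem:upper}. If $\Psi_\varphi(w)>C\lambda$ with $C$ large, then~\eqref{eq:u} and~\eqref{eq:lattice} provide $z$ and $i$ with $d(z,z_i)<2$ and $\sigma(B_i)>e^{\beta(z,w)}\lambda$. Thus $i\in I$ and $\beta(z,w)\leq k_i$. If $j\in I'$ is as in~\eqref{eq:vitali2}, then $\beta(w,z_j)\leq Ck_i(k_j/k_i)=Ck_j$. By~\eqref{eq:vitali1},
\[
\nu(\Psi_\varphi>C\lambda)\leq C\sum_{j\in I'}k_j\leq C\nu(\sigma^\sharp>\lambda).
\]

Conversely, define $V$ by~\eqref{eq:V}, and note that~\eqref{eq:V2} holds for every integer $L\geq1$. If $w\in V$, then~\eqref{eq:u} provides $k\geq1$ and $z\in B(\tau_{t_k}w,1)$ with $u(z)>ce^k\lambda$. We have $\beta(z,w)\leq C_1t_k$, with $C_1$ independent of $L$. Choosing $L\geq C_1$, we get $\beta(z,w)\leq C_1+k$, so that $\Psi_\varphi>c\lambda$ on $V$. By~\eqref{eq:V2}, $\nu(\sigma^\sharp>\lambda)\leq C\nu(\Psi_\varphi>c\lambda)$.
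\end{proof}

\section{Singular Values and Operator Ideals}\label{sec:7}

This last section collects the abstract facts used above. For a bounded operator $T$ between infinite-dimensional Hilbert spaces, $s_k(T)$ is the infimum of the norms of the restrictions of $T$ to closed subspaces of codimension $\leq k$. For compact $T$ these are the usual singular values. It is standard that
\[
s_k(T^*)=s_k(T)=s_k(T^*T)^{1/2},\qquad s_{k+l}(ST)\leq s_k(S)s_l(T),
\]
and that, for positive $T$, one may replace the norm of the restriction by that of the restricted quadratic form. In addition,
\begin{equation}\label{eq:det}
s_0(T)\cdots s_k(T)=\sup\abs*{\det(\langle T\psi_i\,\vert\,\psi'_j\rangle)_{i,j=0}^k},
\end{equation}
where the supremum is over all pairs of orthonormal families.

By an \emph{ideal} we mean a proper two-sided ideal $\Jc$ of the bounded operators on $\ell^2$, transferred to other separable Hilbert spaces by unitary maps. For a decreasing sequence $a\geq0$, we write $a\in\Jc$ if the diagonal operator with entries $a_k$ lies in $\Jc$. By Calkin's correspondence~\cite{Cal}, the elements of $\Jc$ are compact, $T\in\Jc$ if and only if $s(T)\in\Jc$, and $a\lesssim b\in\Jc$ implies $a\in\Jc$. A \emph{quasi-Banach ideal} is an ideal with a complete quasi-norm such that $\norm{ATB}_\Jc\leq\norm A\norm T_\Jc\norm B$.

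\begin{prop}\label{prop:order}
Let $a,b\geq0$ be decreasing sequences. Then the following hold:
\begin{enumerate}
\item $a\lesssim b$ if and only if, for some $C$, $\nf(a;C\lambda)\leq C\nf(b;\lambda)$ for every $\lambda>0$;
\item $\nf(u^*;\lambda)=\lceil\nu(u>\lambda)\rceil$ for every measurable $u\geq0$ on $D$;
\item if $a\lesssim b$, then $\Gc a\lesssim\Gc b$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertions (1) and (2) hold because $a_k\leq\lambda$ is equivalent to $\nf(a;\lambda)\leq k$, and $u^*_k\leq\lambda$ to $\nu(u>\lambda)\leq k$. If $a_{Ck}\leq Cb_k$ for all $k$, then $a_j\leq Cb_{\lfloor j/C\rfloor}$, so that $(\Gc a)_{2Ck}\leq(\Gc a)_{C(k+1)-1}\leq C(\Gc b)_k$ for $k\geq1$. Since $a_0\leq Cb_0$, (3) follows.
\end{proof}

\begin{prop}\label{prop:stable}
If $\Jc$ is a quasi-Banach ideal and $a\in\Jc$, then $\Ec a\in\Jc$ and $\Gc a\in\Jc$.
\end{prop}

The assertion about $\Gc$ is due to Kalton~\cite{Kal}. We include the short proof.

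\begin{proof}
By the Aoki--Rolewicz theorem, a series converges in $\Jc$ if the quasi-norms of its terms decay geometrically. Applying this to the direct sum of the diagonal operators $e^{-l}a$, we get $\Ec a\in\Jc$.

Put $a^{(l)}_k\coloneqq a_{\lfloor k/2^l\rfloor}$. Since $a^{(l+1)}$ consists of two copies of $a^{(l)}$, we have $\norm{a^{(l)}}_\Jc\leq C^l\norm a_\Jc$. Hence $b\coloneqq\sum_{l\in\N}2^{-lM}a^{(l+1)}\in\Jc$ for $M$ large. Given $j\leq k$, choose $l$ so that $2^{-l-1}<\frac{j+1}{k+1}\leq2^{-l}$. Then $j\geq\lfloor k/2^{l+1}\rfloor$, so that $a_j\leq2^{lM}b_k\leq\big(\frac{k+1}{j+1}\big)^Mb_k$. Since $(k+1)^{k+1}\leq e^{k+1}(k+1)!$, it follows that $\Gc a\leq e^Mb$.
\end{proof}

\end{document}
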